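\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\F{\mathbb F}
\def\Na{\mathcal N}
\def\Sa{\mathcal S}
\def\Ea{\mathcal E}
\def\Ga{\mathcal G}
\def\Fa{\mathcal F}
\def\Ta{\mathcal T}
\def\e{\varepsilon}
\def\ot{\otimes}

\begin{document}

\title{Matrix integrals without a large $N$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free energy of a polynomial several-matrix model need not converge when the reference measure is the law of independent Wigner matrices with Bernoulli entries, or with any symmetric entry distribution whose tails are lighter than Gaussian. At order $N^2$, the integral detects whether $N$ is close to a power of two. It follows that the limsup cannot be replaced by a liminf in the associated microstates entropy. For every non-degenerate bounded entry distribution, we also exhibit a polynomial in Wigner matrices whose spectral measure satisfies no large deviation principle at speed $N^2$. The same failure occurs for a single matrix with independent entries, namely a deformed Wigner matrix with a variance profile.
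\end{abstract}

\maketitle

\section*{Introduction}

Since the work of 't Hooft \cite{Ho} and of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}, the study of integrals over $N\times N$ matrices has rested on the expectation that their logarithm, divided by $N^2$, has a limit. We test this expectation on the integrals
\begin{equation}\label{integral}
I_N^R(V):=\E\Big[e^{N\Tr V(X_1,\dots,X_m)}\,1_{\max_i\|X_i\|\le R}\Big].
\end{equation}
Here $V$ is a self-adjoint non-commutative polynomial and $R\in(0,\infty]$. The $X_i$ are independent Wigner matrices with entry law $\nu$: they are real symmetric, and the entries of $\sqrt N X_i$ on and above the diagonal are independent with law $\nu$.

Gaussian $\nu$ gives the usual matrix models. Their free energy converges for small potentials \cite{GMa1} and for strictly convex ones \cite{GS}. Collins, Guionnet and Maurel-Segala \cite{CGM} proved convergence for small potentials when the $X_i$ are replaced by Haar unitary or orthogonal matrices, and deduced that limsup and liminf agree in Voiculescu's entropy for small perturbations of free laws. Their expansion was carried to all orders in \cite{GN}, and to small complex couplings for the spherical integral in \cite{No}. The spherical integral is also understood at every real coupling \cite{GZ2}. For a general potential in several matrices, the existence of the limit has remained unknown. The problem is stressed in \cite{GMa2}, and it is tied to Voiculescu's question \cite{Vo} of whether the limsup in the definition of free entropy is a limit. Upper and lower large deviation bounds are proved in \cite{BCG}, and the upper bound is now known not to be sharp \cite{OAI,Je}.

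Less is known for other entry laws. The spectral measure of one Wigner matrix satisfies a large deviation principle at speed $N^2$ in the Gaussian case \cite{BAG}, and at a slower speed for stretched exponential tails \cite{BC}. For bounded entries it concentrates at speed $N^2$ \cite{GZ1}, and for Bernoulli entries the largest eigenvalue satisfies a large deviation principle \cite{GH}. Large deviations of spectral measures with bounded entries are a long-standing problem.

We consider three questions.
\begin{enumerate}
\item Does $N^{-2}\log I_N^R(V)$ converge for every $V$?
\item Does the spectral measure of a polynomial in Wigner matrices, or of a matrix with independent entries, satisfy a large deviation principle at speed $N^2$?
\item Do limsup and liminf give the same microstates entropy?
\end{enumerate}
All three have a negative answer for Bernoulli entries, and for many other laws.

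Call $\nu$ \emph{light} if it is not a Dirac mass and either it has compact support, or it is symmetric and $\int e^{\lambda x^2}d\nu(x)<\infty$ for every $\lambda$. Examples are the Bernoulli and uniform laws, a Gaussian law conditioned on a bounded interval, and the laws $c\,e^{-|x|^p}dx$ with $p>2$. Let
\[
\Na:=\{N\ge1:\ |N/2^k-1|>0.03\ \text{ for every integer } k\ge 0\}.
\]

\begin{theorem}\label{main}
Let $\nu$ be light and symmetric. There exist $m$, a self-adjoint polynomial $V$ in $m$ variables, and $R_0,\e>0$ such that, for all $R\in[R_0,\infty]$ and $z\in[1-\e,1+\e]$, the sequence $N^{-2}\log I_N^R(zV)$ stays bounded as $N\to\infty$ and
\[
\liminf_{N=4^n\to\infty}\frac1{N^2}\log I_N^R(zV)\ \ge\ 1+\limsup_{N\in\Na,\ N\to\infty}\frac1{N^2}\log I_N^R(zV).
\]
\end{theorem}

The potential does not depend on $N$ and involves no deterministic matrices. Since the statement holds with a cutoff, the oscillation is not caused by a few large eigenvalues. It is visible in the weak topology, and there the symmetry of a bounded law is not needed.

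\begin{theorem}\label{mainldp}
\begin{enumerate}
\item Let $\nu$ be light. There is a self-adjoint polynomial $P$ such that the empirical spectral measure of $P(X_1,\dots,X_m)$ satisfies no large deviation principle at speed $N^2$ for the weak topology.
\item Let $\nu$ have compact support and not be a Dirac mass. There are real symmetric $q\times q$ matrices $A$ and $\sigma$, with all $\sigma_{jk}>0$, such that the same is true of
\[
\mathbf M_N:=A\ot I_N+(\sigma\ot J_N)\circ X .
\]
Here $X$ is a Wigner matrix of size $qN$ with entry law $\nu$, $J_N$ is the all-ones matrix, and $\circ$ is the entrywise product.
\end{enumerate}
\end{theorem}

Thus there is no general large deviation principle for the spectrum of a symmetric matrix with independent entries, even when the variances are piecewise constant and bounded below.

Let $\hat\mu^N$ be the empirical distribution of $(X_1,\dots,X_m)$, that is, the tracial state $P\mapsto N^{-1}\Tr P(X_1,\dots,X_m)$. For a tracial state $\tau$, set
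\[
\overline\chi_{\nu,R}(\tau):=\inf_{\mathcal O\ni\tau}\ \limsup_{N\to\infty}\frac1{N^2}\log\Pb\big(\hat\mu^N\in\mathcal O,\ \max_i\|X_i\|\le R\big),
\]
where $\mathcal O$ runs over weak neighborhoods of $\tau$. Define $\underline\chi_{\nu,R}$ with a liminf instead. For Gaussian $\nu$ this is the real symmetric version of Voiculescu's entropy, up to a quadratic term and normalization.

\begin{theorem}\label{mainentropy}
Let $\nu,m,R_0$ be as in Theorem \ref{main} and $R_0\le R<\infty$. There is a tracial state $\tau$ such that $\overline\chi_{\nu,R}(\tau)$ is finite and $\underline\chi_{\nu,R}(\tau)\le\overline\chi_{\nu,R}(\tau)-1$.
\end{theorem}

We do not settle the Gaussian and Haar cases, and in particular Voiculescu's own question. Our results show that a positive answer must use a property which fails for $e^{-|x|^p}dx$ as soon as $p>2$. Nor do we settle the large deviations of one undeformed Wigner matrix. The number $m$ is absolute but very large.

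The closest earlier result that we know is the non-convergence of the first-order theories of matrix algebras, due to Alekseev and Thom \cite{AT} and to Ando and Goldbring \cite{AG}. It relies on alternating quantifiers, which an integral does not provide. Matrix models with entries $\pm1$ have been studied in the physics of glasses \cite{CKPR}.

The mechanism is as follows. Rewarding $\sum\Tr X_i^2$ pushes the entries towards two values. A linear relation between sign matrices can then express an entrywise product. We use this to ask that a symmetric matrix $Y$, written with $\ell$ binary digits, be fixed by $K^3$, where
\[
K(Y)=O(s\circ Y)O,
\]
$O$ is orthogonal and $s$ is a sign matrix. For the Sylvester--Hadamard matrix, $K^3$ is the transposition. This is the familiar decomposition of the swap gate into three controlled-not gates \cite{NC}. Every symmetric $Y$ is then a solution. When $N\in\Na$, we prove that the solutions lie near a subspace of codimension at least $cN^2$, which costs an entropy of order $\ell N^2$. The proof uses a cubic sum of the kind met in linearity testing \cite{BLR,BCHKS}, and an idea of Kun and Thom \cite{KT} for turning an approximate centralizer into a finite group.

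Section \ref{notations} fixes the notations. In section \ref{model} we define the model and construct many solutions when $N=4^n$. Section \ref{study} studies the equation $K^3Y=Y$, and section \ref{combinatorics} counts approximate solutions when $N\in\Na$. We apply these counts to matrix integrals in section \ref{asymptotics} and to entropy in section \ref{entropy}. Section \ref{onematrix} treats a single matrix.

\section{Notations}\label{notations}

\subsection{Matrices}
All matrices are real. We write $\tr$ for the normalized trace, $\|A\|$ for the operator norm, and $\|A\|_2=(\tr A^tA)^{1/2}$. The space $\Sa_N$ of symmetric $N\times N$ matrices has dimension $d:=N(N+1)/2$, and distances in it are measured with $\|\cdot\|_2$.

A \emph{sign matrix} is a symmetric matrix with entries $\pm1$. If a lower case letter $b$ denotes a matrix, the capital letter denotes $B=b/\sqrt N$. For a sign matrix $b$ we call $B$ a \emph{normalized sign matrix}; it has $\|B\|_2=1$.

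With the convention $\sgn 0=1$, the matrix $\sgn A$ is symmetric and orthogonal for $A\in\Sa_N$. It is a nearest orthogonal matrix to $A$, and
\begin{equation}\label{sign}
\|A-\sgn A\|_2\le\|A^2-1\|_2 .
\end{equation}

\subsection{Standard estimates}
Let $A,B\in\Sa_N$. By interlacing and the Hoffman--Wielandt inequality,
\begin{align}
|\Tr f(A)-\Tr f(B)|&\le \mathrm{Var}(f)\,\rank(A-B),\label{rank}\\
|\tr f(A)-\tr f(B)|&\le \mathrm{Lip}(f)\,\|A-B\|_2,\label{lip}
\end{align}
where $\mathrm{Var}(f)$ is the total variation of $f$. If $f$ is non-decreasing and $A\le B$, then $\Tr f(A)\le\Tr f(B)$.

We use two norm bounds. A uniformly random sign matrix satisfies $\|B\|\le3$ with probability tending to one \cite{FK}. A symmetric matrix whose entries on and above the diagonal are independent and centered, with sub-Gaussian norm at most $t$, has norm at most $Ct\sqrt N$ with probability at least $1-4e^{-N}$ \cite[Corollary 4.4.8]{Ve}.

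\subsection{Constants}
Put $\gamma:=10^{-8}$. Fix $\eta>0$ such that $(2\eta)^{1/3}+4\eta\le\gamma/2$, and a power of two $\kappa\ge3/\eta$. The letter $C$ denotes absolute constants, which may depend on $\gamma,\eta,\kappa$ but not on the large integer $\ell$. We set
\[
\delta:=2^{-\ell},\qquad m:=9\ell+3 .
\]

\section{The matrix model}\label{model}

We name the $m$ self-adjoint variables
\[
H,\ T_1,\ T_2,\qquad B_{rj},\ B'_{rj},\ W_{rj}\qquad(r\in\mathbb Z/3\mathbb Z,\ 1\le j\le\ell),
\]
and put $Y_r:=\sum_j2^{-j}B_{rj}$ and $Y'_r:=\sum_j2^{-j}B'_{rj}$. The \emph{relations} are the polynomials
\begin{gather}
H^2-1,\qquad T_1^2-1,\qquad T_2^3-\kappa^2T_2,\label{rel1}\\
B_{rj}+B'_{rj}+T_1-T_2-2W_{rj},\label{rel2}\\
HY_{r+1}-Y'_rH.\label{rel3}
\end{gather}
Let $Q:=\delta^{-2}\sum \mathsf R^*\mathsf R$, the sum running over all relations $\mathsf R$. Let $\Sigma$ be the sum of the squares of the $m$ variables.

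Four signs add up to $\pm2$ exactly when their product is $-1$. Hence, given signs $b,t_1,t_2$,
\begin{equation}\label{xor}
\begin{gathered}
b+b'+t_1-t_2=2w\ \text{ has a unique solution in signs } b',w,\\
\text{and this solution has } b'=t_1t_2b .
\end{gathered}
\end{equation}
So \eqref{rel2} says that $Y'_r=s\circ Y_r$, where $s=t_1\circ t_2$.

The map $(b_j)\mapsto\sum_j2^{-j}b_j$ is a bijection from $\{\pm1\}^\ell$ onto the set $\Lambda$ of odd multiples of $\delta$ in $(-1,1)$. We call the $b_j$ the \emph{digits} of the sum.

\begin{definition}
Let $\Ea_N$ be the set of $m$-tuples $\mathbf B=(B_1,\dots,B_m)$ of normalized sign matrices such that $\max_i\|B_i\|\le\kappa$ and $\tr Q(\mathbf B)\le96$.

Let $\Ga_N$ be the set of $m$-tuples $\mathbf B$ of normalized sign matrices for which there is $\mathbf Z\in\Sa_N^m$ with
\begin{equation}\label{approx}
\max_i\|Z_i\|\le\ell,\qquad\max_i\|Z_i-B_i\|_2\le2\delta,\qquad\tr Q(\mathbf Z)\le\ell^4 .
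\end{equation}
\end{definition}

All our results come from the following comparison.

\begin{theorem}\label{count}
For $\ell$ large enough:
\begin{enumerate}
\item $|\Ea_N|\ge\frac12\,(2^\ell/\ell)^{d}$ for all sufficiently large $N=4^n$;
\item $|\Ga_N|\le\big(\ell^{10}\,2^{(1-\gamma/8)\ell}\big)^{d}$ for all $N\in\Na$.
\end{enumerate}
\end{theorem}

The second part is proved in section \ref{combinatorics}. Both parts use the following operator. For a symmetric orthogonal matrix $O$ and a sign matrix $s$, set
\begin{equation}\label{defK}
K(Y):=O(s\circ Y)O .
\end{equation}
Identifying matrices with $\R^N\ot\R^N$, we have $K=(O\ot O)S$, where $S$ is the diagonal operator with entries $s(a,b)$. The operator $K$ is orthogonal and commutes with the transposition $F$, so it preserves $\Sa_N$.

\begin{lemma}\label{swap}
Let $N=4^n\ge\kappa^2$. There are sign matrices $h,t_1,t_2$ with $t_1\circ t_2=h$ on which the relations \eqref{rel1} vanish, and such that $K^3=F$ for $O=H$ and $s=h$.
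\end{lemma}

\begin{proof}
Index rows and columns by $\F_2^{2n}$ and let $h(a,b)=(-1)^{a\cdot b}$, so that $H^2=1$. Write $\kappa^2=2^k$ with $k$ even. Let $E_1$ be the direct sum of $I_k$ and of copies of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and let $E_2=E_1+I$. Over $\F_2$, the matrix $E_1$ is invertible, and $E_2$ is the direct sum of $0_k$ and an invertible matrix. Put $t_i(a,b)=(-1)^{a\cdot E_ib}$. Then $t_1\circ t_2=h$ and $T_1^2=1$. The matrix $T_2$ is the tensor product of $\kappa^{-1}J_{\kappa^2}$ with an involution, so its eigenvalues lie in $\{0,\pm\kappa\}$.

Let $\mathbf H=H\ot H$. The entry of $\mathbf HS\mathbf H$ at $((a,b),(a',b'))$ is
\[
N^{-2}\sum_{u,v}(-1)^{(a+a')\cdot u+u\cdot v+(b+b')\cdot v}=N^{-1}(-1)^{(a+a')\cdot(b+b')} .
\]
This is also the entry of $S\mathbf HFS$. Therefore $K^3=(S\mathbf HFS)S\mathbf HS=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(1)]
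Take $h,t_1,t_2,K$ from Lemma \ref{swap}. Let $g_0$ be a symmetric matrix with independent centered Gaussian entries, of variance $\ell^{-2}$ above the diagonal and $2\ell^{-2}$ on it. Its law is invariant under $K$. Hence $g_1=Kg_0$ and $g_2=Kg_1$ have the same law as $g_0$, and $Kg_2=g_0$.

Round each entry of $g_r$ to the nearest point of $\Lambda$. Call the result $y_r$, and let $b_{rj}$ be its matrices of digits. Define $b'_{rj}=h\circ b_{rj}$ and $w_{rj}$ by \eqref{xor}. This gives a random tuple $\mathbf B$ on which \eqref{rel1} and \eqref{rel2} vanish.

The digits are odd functions of the Gaussian entries, so each $b_{rj}$ and each $b'_{rj}$ is a uniform sign matrix. With probability tending to one, all $B_{rj}$ and $B'_{rj}$ have norm at most $3$, and then $\|W_{rj}\|\le(7+\kappa)/2\le\kappa$.

Rounding $g$ makes an error at most $\delta$ if $|g|\le1$, and at most $|g|$ otherwise. Since $\E[g^21_{|g|>1}]\le Ce^{-\ell^2/8}\le\delta^2$, we get $\E\|Y_r-G_r\|_2^2\le2\delta^2$. So with probability at least $3/4$ we have $\sum_r\|Y_r-G_r\|_2^2\le24\delta^2$, and then
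\[
\tr Q(\mathbf B)=\delta^{-2}\sum_r\|Y_{r+1}-KY_r\|_2^2\le4\delta^{-2}\sum_r\|Y_r-G_r\|_2^2\le96 .
\]
Thus $\Pb(\mathbf B\in\Ea_N)\ge1/2$ for large $N$.

An entry of $y_0$ takes any given value with probability at most $\ell\delta$. This follows from the bound $\ell/\sqrt{2\pi}$ on the Gaussian density and, for the two extreme points of $\Lambda$, from the Gaussian tail bound. Hence $\mathbf B$ takes any given value with probability at most $(\ell\delta)^d$, and $|\Ea_N|\ge\frac12(\ell\delta)^{-d}$.
\end{proof}

\section{Study of the equation $K^3Y=Y$}\label{study}

We now show that Lemma \ref{swap} has no approximate analogue when $N\in\Na$.

\begin{theorem}\label{rigid}
Let $h,t_1,t_2$ be sign matrices, and let $O,O'$ be symmetric orthogonal matrices such that
\begin{equation}\label{hyp}
\|H-O\|_2\le\eta,\qquad\|T_1-O'\|_2\le\eta,\qquad\tr|T_2|\le\eta .
\end{equation}
Let $s=t_1\circ t_2$ and define $K$ by \eqref{defK}. If $N\in\Na$, there is a subspace $\Fa\subset\Sa_N$, depending only on $K$, such that $\dim\Fa\le(1-\gamma/8)d$ and
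\[
\dist(Y,\Fa)\le\sqrt{2/\gamma}\ \|Y-K^3Y\|_2\qquad\text{for all }Y\in\Sa_N .
\]
\end{theorem}

The trace of $K^3$ on $\Sa_N$ is $\frac12(\Tr K^3+\Tr K^3F)$, where the last two traces are taken on $\R^N\ot\R^N$. We estimate them in turn.

\subsection{The trace of $K^3$}

\begin{lemma}\label{prism}
Under \eqref{hyp}, $|\Tr K^3|\le\gamma N^2/2$.
\end{lemma}

\begin{proof}
Write $s=\sum_j\sigma_ju_ju_j^t$ with $(u_j)$ an orthonormal basis, so that $\sum_j\sigma_j^2=N^2$. Put $D_j=\diag(u_j)$. If $\sigma_j\ne0$, the eigenvalue equation gives $\|D_j\|\le\sqrt N/|\sigma_j|$. Splitting $T_1=O'+(T_1-O')$, we obtain
\[
|\sigma_j|=N\,|\Tr(D_jT_1D_jT_2)|\le N^2\|D_j\|^2\big(\tr|T_2|+\|T_1-O'\|_2\big)\le\frac{2\eta N^3}{\sigma_j^2}.
\]
Hence $\|s\|\le(2\eta)^{1/3}N$.

Let $\mathbf O=O\ot O$ and $\mathbf H=H\ot H$. Then $\|\mathbf H\|_2=1$ and $\|\mathbf H-\mathbf O\|_2\le2\eta$. Two applications of the Cauchy--Schwarz inequality give
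\[
|\Tr K^3-\Tr(\mathbf HS\mathbf HS\mathbf OS)|\le4\eta N^2 .
\]
Put $\varphi(a_1,a_2,a_3)=H_{a_1a_2}H_{a_2a_3}O_{a_3a_1}$ and $\varphi_{jkl}=\langle\varphi,u_j\ot u_k\ot u_l\rangle$. Then
\[
\Tr(\mathbf HS\mathbf HS\mathbf OS)=\langle\varphi,s^{\ot3}\varphi\rangle=\sum_{j,k,l}\sigma_j\sigma_k\sigma_l\,\varphi_{jkl}^2 .
\]
Every entry of $H$ has square $1/N$, so Parseval's identity gives
\[
\sum_{k,l}\varphi_{jkl}^2=\|OD_jH\|_2^2=\frac1N,\qquad\sum_{j,k}\varphi_{jkl}^2=\|HD_lO\|_2^2=\frac1N .
\]
Since $|\sigma_j\sigma_k\sigma_l|\le\|s\|(\sigma_j^2+\sigma_l^2)/2$, the triple sum is at most $N\|s\|$ in absolute value. The lemma follows from the choice of $\eta$.
\end{proof}

\subsection{Partial multiplication tables}

\begin{lemma}\label{group}
Let $\e=10^{-3}$. Let $\Ta\subset\{1,\dots,N\}^3$ be invariant under permutations of the coordinates, with $|\Ta|\ge(1-\e^2)N^2$. Assume that for each $(p,q)$ there is at most one $r$ with $(p,q,r)\in\Ta$, and denote it by $p*q$. Assume also that
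\begin{equation}\label{comm}
p*(p'*q)=p'*(p*q)
\end{equation}
whenever both sides are defined. Then $N\notin\Na$.
\end{lemma}

\begin{proof}
Let $\pi_p(q)=p*q$ when this is defined, and $\pi_p(q)=q$ otherwise. By the symmetry of $\Ta$, $\pi_p$ is an involution. Let $v_p$ be the proportion of $q$ for which $p*q$ is undefined; its average over $p$ is at most $\e^2$. Call $p$ \emph{good} if $v_p\le\e$. At least $(1-\e)N$ points are good.

Let $\rho$ be the normalized Hamming distance between permutations. By \eqref{comm},
\begin{equation}\label{comm2}
\rho(\pi_p\pi_{p'},\pi_{p'}\pi_p)\le2v_p+2v_{p'} .
\end{equation}
For a permutation $g$, put $\df(g)=N^{-1}\sum_p\rho(g\pi_p,\pi_pg)$. This quantity is subadditive and invariant under inversion, and $\df(\pi_p)\le3\e$ for good $p$. We claim that
\begin{align}
\rho(g,1)\,(1-\rho(g,1))&\le\df(g)+\e^2,\label{dich}\\
\frac1N\sum_q\rho(g,\pi_{g(q)}\pi_q)&\le\df(g)+2\e^2 .\label{correct}
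\end{align}
Take $p,q$ independent and uniform, so that $\pi_pq=\pi_qp$ outside probability $\e^2$. The pair $(q,\pi_qp)$ is uniform. So the left side of \eqref{dich} is the probability that $g$ fixes $q$ but not $\pi_qp$. On this event, either $\pi_qp\ne\pi_pq$ or $g\pi_pq\ne\pi_pgq$. This proves \eqref{dich}. The left side of \eqref{correct} is the probability that $g\pi_qp\ne\pi_{g(q)}p$. It is bounded by the probability that one of the equalities
\[
g\pi_qp=g\pi_pq=\pi_pgq=\pi_{g(q)}p
\]
fails, which proves \eqref{correct}.

Let $\mathcal C=\{g:\df(g)\le12\e\}$. For $g,g'\in\mathcal C$, write $g\sim g'$ if $\rho(g,g')<1/2$. By \eqref{dich} applied to $g^{-1}g'$, this forces $\rho(g,g')\le50\e$. Hence $\sim$ is an equivalence relation on $\mathcal C$. Let $\Gamma$ be the set of classes.

Let $\mathcal A=\{\pi_r\pi_q: q,r\text{ good}\}$. Its elements have $\df\le6\e$. By \eqref{correct} and Markov's inequality, for each $g\in\mathcal C$ there are at least $(1-27\e)N$ points $q$ such that
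\begin{equation}\label{rep}
q\text{ and }g(q)\text{ are good, and }\ g\sim\pi_{g(q)}\pi_q .
\end{equation}
In particular every class meets $\mathcal A$. We multiply two classes by multiplying representatives in $\mathcal A$; the product lies in $\mathcal C$. Changing the representatives, or the bracketing of a triple product, moves the result by at most $100\e<1/2$. So this law is well defined and associative. The class of $1\in\mathcal A$ is neutral. Every class has trivial square, because $\rho((\pi_r\pi_q)^2,1)\le4\e$ by \eqref{comm2}. Thus $\Gamma$ is a finite group of exponent at most two, and $|\Gamma|=2^k$ for some $k$.

Choose one $g$ in each class. A pair $(q,g(q))$ satisfying \eqref{rep} determines the class of $g$. Hence $|\Gamma|\,(1-27\e)N\le N^2$.

Conversely, let $p\ne p'$ be good. Since $p*q\ne p'*q$ whenever both are defined, $\rho(\pi_p,\pi_{p'})\ge1-2\e$. For a fixed good $q_0$, the permutations $\pi_p\pi_{q_0}$ with $p$ good are therefore pairwise inequivalent, and $|\Gamma|\ge(1-\e)N$.

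Together these bounds give $|N/2^k-1|\le0.03$.
\end{proof}

\subsection{The trace of $K^3F$}

\begin{lemma}\label{flip}
If $N\in\Na$, then $\Tr K^3F\le(1-\gamma)N^2$ for every symmetric orthogonal $O$ and every sign matrix $s$.
\end{lemma}

\begin{proof}
Let $U_p=O\diag(s(p,1),\dots,s(p,N))\,O$. These matrices are symmetric and orthogonal, and they commute. We have
\[
\Tr K^3F=\sum O_{a_1a_2}O_{a_2a_3}O_{a_3b_1}O_{b_1b_2}O_{b_2b_3}O_{b_3a_1}\prod_{i=1}^3s(a_i,b_i).
\]
Summing over $a_2,b_1,b_3$ gives
\[
\Tr K^3F=\sum_{p,q,r}U_p(q,r)\,U_q(r,p)\,U_r(p,q).
\]
Let $x,y,z\in[0,1]$ be the absolute values of the three factors. Give the triple $(p,q,r)$ the weight $(x^2+y^2+z^2)/3$. The total weight is $N^2$. Let $\Ta$ be the set of triples with $x,y,z>0.97$, and let $w\le|\Ta|$ be its weight.

We have $xyz\le(xyz)^{1/3}(x^2+y^2+z^2)/3$, and $(xyz)^{1/3}\le0.99$ outside $\Ta$. If the conclusion failed, we would get
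\[
(1-\gamma)N^2\le w+0.99\,(N^2-w),\qquad\text{so}\qquad|\Ta|\ge(1-10^{-6})N^2 .
\]

The set $\Ta$ is symmetric. A row of $U_p$ has at most one entry of modulus larger than $0.97$, so the partial product $p*q$ is well defined. When it exists, $U_pe_q$ is within Euclidean distance $\sqrt{0.06}<1/4$ of $\pm e_{p*q}$. If both sides of \eqref{comm} are defined, the vector $U_pU_{p'}e_q=U_{p'}U_pe_q$ is thus within $1/2$ of both corresponding basis vectors, up to sign. Hence \eqref{comm} holds. Lemma \ref{group} now gives $N\notin\Na$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $M$ be the restriction of $K^3$ to $\Sa_N$. By Lemmas \ref{prism} and \ref{flip},
\[
\Tr M\le(1-\gamma/2)N^2/2\le(1-\gamma/2)d .
\]
The operator $(1-M)^t(1-M)=2-M-M^t$ has spectrum in $[0,4]$ and trace at least $\gamma d$. So at least $\gamma d/8$ of its eigenvalues are at least $\gamma/2$. Take for $\Fa$ the span of the other eigenvectors.
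\end{proof}

\section{Combinatorics of the approximate solutions}\label{combinatorics}

We need one lattice point estimate.

\begin{lemma}\label{lattice}
Let $Y^*\in\Sa_N$ and $t\ge1$. The number of symmetric matrices $y$ with entries in $\Lambda$ and $\|Y-Y^*\|_2\le t\delta$ is at most $(Ct)^d$.
\end{lemma}

\begin{proof}
Such a matrix satisfies $\sum_{a\le b}(y_{ab}-y^*_{ab})^2\le2t^2\delta^2d$. Their number is therefore at most
\[
e^{2d}\Big(\sup_{x\in\R}\sum_{k\in\mathbb Z}e^{-(2k-x)^2/t^2}\Big)^d\le\big(e^2(1+t)\big)^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(2)]
Let $\mathbf B\in\Ga_N$, with components $H,T_1,T_2,\dots$, and let $\mathbf Z$ be as in \eqref{approx}, with components $Z_H,Z_{T_1},Z_{T_2},\dots$. Every relation satisfies $\|\mathsf R(\mathbf Z)\|_2\le\ell^2\delta$. Put $O=\sgn H$ and $s=t_1\circ t_2$. The operator $K$ then depends only on $(h,t_1,t_2)$.

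We first check \eqref{hyp}. By \eqref{sign}, and because $O$ is a nearest orthogonal matrix to $H$,
\[
\|H-O\|_2\le\|H-\sgn Z_H\|_2\le2\ell^2\delta .
\]
The same bound holds for $\|T_1-\sgn T_1\|_2$. Separating the cases $|x|\ge\kappa/2$ and $|x|<\kappa/2$ shows that $|x|\le2x^2/\kappa+|x^3-\kappa^2x|$ for all real $x$. Hence
\[
\tr|T_2|\le\tr|Z_{T_2}|+2\delta\le\frac2\kappa(1+2\delta)^2+\ell^2\delta+2\delta\le\frac3\kappa\le\eta
\]
for large $\ell$. So Theorem \ref{rigid} applies and gives a subspace $\Fa$.

The relations \eqref{rel2} are linear, so their values at $\mathbf B$ have $2$-norm at most $2\ell^2\delta$. The entries of $b_{rj}+b'_{rj}+t_1-t_2-2w_{rj}$ are even integers. For each $(r,j)$, at most $\ell^4\delta^2N^2$ of them are therefore non-zero. Call these positions \emph{exceptional}. By \eqref{xor}, we get $\|Y'_r-s\circ Y_r\|_2\le2\ell^2\delta$.

Now consider \eqref{rel3} evaluated at $\mathbf Z$. Replacing $Z_H$ by $O$ costs at most $C\ell^3\delta$, because $Y_r(\mathbf Z)$ and $Y'_r(\mathbf Z)$ have norm at most $\ell$. Replacing next the other components of $\mathbf Z$ by those of $\mathbf B$ costs at most $4\delta$. We obtain
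\begin{equation}\label{step}
\|Y_{r+1}-KY_r\|_2\le C\ell^3\delta\qquad(r\in\mathbb Z/3\mathbb Z).
\end{equation}
Since $K$ is an isometry, Theorem \ref{rigid} yields $\dist(Y_0,\Fa)\le C\ell^3\delta$.

We can now count the possible $\mathbf B$.
\begin{itemize}
\item There are at most $2^{3d}$ choices of $(h,t_1,t_2)$.
\item We have $\|Y_0\|_2\le1$, and the unit ball of $\Fa$ is covered by $(3/\delta)^{(1-\gamma/8)d}$ balls of radius $\delta$. By Lemma \ref{lattice}, there are at most $(3/\delta)^{(1-\gamma/8)d}(C\ell^3)^d$ choices of $Y_0$.
\item By \eqref{step} and Lemma \ref{lattice}, there are at most $(C\ell^3)^{2d}$ choices of $(Y_1,Y_2)$. The $Y_r$ determine their digits $b_{rj}$.
\item By \eqref{xor}, the entries of $b'_{rj}$ and $w_{rj}$ are now determined outside the exceptional positions. These form a proportion at most $u=2\ell^4\delta^2$ of the $3\ell d$ positions. Choosing them and the entries they carry gives at most $\exp(3\ell d\,u\log(4e/u))\le2^d$ possibilities.
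\end{itemize}
For large $\ell$, the product of these numbers is at most $(\ell^{10}2^{(1-\gamma/8)\ell})^d$.
\end{proof}

\section{Application to the asymptotics of $I_N^R(V)$}\label{asymptotics}

From now on $\ell$ is a fixed absolute constant. We take it large enough for Theorem \ref{count}, for the proof of Lemma \ref{clamp} below, and for the inequalities
\begin{equation}\label{gap}
\ell\ge3\kappa,\qquad\frac{\gamma\ell}{16}\log2-\frac{11}2\log\ell\ge100 .
\end{equation}

\subsection{Reduction to signs}

\begin{lemma}\label{tilt}
Let $\nu$ be light and $\theta\ge1$. There are $a>0$, $\alpha\in\R$ and $\lambda\ge\theta/2$, with $\alpha=0$ if $\nu$ is symmetric, for which the following holds. Let $\nu'$ be the image of $\nu$ under $x\mapsto(x-\alpha)/a$. There is a random pair $(\xi,b)$ such that $\xi$ has law proportional to $e^{2\lambda x^2}\nu'(dx)$, $b$ is a uniform sign, and
\[
\E\,\xi=0,\qquad\E\,e^{\theta(\xi-b)^2}\le3 .
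\]
\end{lemma}

\begin{proof}
Assume first that $\nu$ is symmetric. Let $u(t)$ be the derivative of $\log\int e^{tx^2}d\nu(x)$. It is finite, positive and non-decreasing. There is $t\ge0$ such that
\[
u\big(t+2\theta/u(t)\big)\le\Big(1+\frac1{4\theta}\Big)u(t).
\]
Otherwise $u$ would grow geometrically along the sequence $t_0=0$, $t_{j+1}=t_j+2\theta/u(t_j)$. This sequence would then be bounded, contradicting the finiteness of $u$.

Put $a^2=u(t)$ and $2\lambda=ta^2+\theta$. Integrating $u$ gives $\E e^{\theta\xi^2}\le e^{\theta+1/4}$ and $\E e^{-\theta\xi^2}\le e^{-\theta}$. Hence $\E e^{\theta|\xi^2-1|}\le3$. Let $b$ be the sign of $\xi$, chosen at random if $\xi=0$. Then $(\xi-b)^2\le|\xi^2-1|$, which proves the claim.

Assume now that $\nu$ has compact support. After an affine change, the convex hull of the support is $[-1,1]$. Let $0<\e<1/2$. For $|\alpha|\le\e$, let $\nu_{\lambda,\alpha}$ be the probability measure proportional to $e^{2\lambda(x-\alpha)^2}\nu(dx)$. As $\lambda\to\infty$, the mass it gives to $[-1+\e,1-\e]$ tends to zero uniformly in $\alpha$. Moreover $\nu_{\lambda,-\e}$ and $\nu_{\lambda,\e}$ tend to the Dirac masses at $1$ and $-1$. By continuity, for large $\lambda$ there is $\alpha$ such that $\nu_{\lambda,\alpha}$ has mean $\alpha$.

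Under this measure, $\xi=x-\alpha$ is centered and bounded by $2$. If $\e\to0$ and $\lambda=\lambda(\e)$ is large enough, its law tends to that of a uniform sign. We can therefore couple $\xi$ with a uniform sign $b$ so that $\E e^{\theta(\xi-b)^2}\to1$.
\end{proof}

Given $\theta$, take $a,\alpha,\lambda$ from Lemma \ref{tilt} and put
\[
\Xi_i:=a^{-1}\big(X_i-\alpha J_N/\sqrt N\big).
\]
These are independent Wigner matrices with entry law $\nu'$.

\begin{definition}
A \emph{penalty} is a continuous real function $\Delta$, defined on $\Sa_N^m$ for every $N$, such that:
\begin{enumerate}
\item $\Delta\ge-1$;
\item $\Delta(\Xi)=\tr Q(\Xi)$ if $\max_i\|\Xi_i\|\le2\kappa$;
\item if $\Delta(\Xi)\le m$, there is $\mathbf Z\in\Sa_N^m$ with $\max_i\|Z_i\|\le\ell$, $\max_i\|Z_i-\Xi_i\|_2\le\delta$ and $\tr Q(\mathbf Z)\le\ell^4$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{osc}
There is an absolute constant $\theta_0$ with the following property. Let $\nu$ be light, $\theta\ge\theta_0$, $\Delta$ a penalty, and $\Phi:=\lambda\tr\Sigma-\Delta$. Then, for some $c\in\R$,
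\begin{align*}
\liminf_{N=4^n\to\infty}\frac1{N^2}\log\E\Big[e^{N^2\Phi(\Xi)}1_{\max_i\|\Xi_i\|\le2\kappa}\Big]&\ge c+2,\\
\limsup_{N\in\Na,\ N\to\infty}\frac1{N^2}\log\E\big[e^{N^2\Phi(\Xi)}\big]&\le c .
\end{align*}
\end{proposition}

\begin{proof}
Let $\tilde\Pb$ be the law of $\Xi$ tilted by $e^{N^2\lambda\tr\Sigma(\Xi)}$. The normalizing constant is $e^{c_0N^2+O(N)}$ for some $c_0$. So it suffices to estimate $\tilde\E\,e^{-N^2\Delta(\Xi)}$.

Under $\tilde\Pb$, the entries of the matrices $\sqrt N\,\Xi_i$ on and above the diagonal remain independent. Those above the diagonal have the law of $\xi$, and we couple each of them with a sign as in Lemma \ref{tilt}. The diagonal entries have a fixed law which integrates $e^{tx^2}$ for all $t$, and we attach independent uniform signs to them. This defines a tuple $\mathbf B$ of normalized sign matrices, uniform among the $2^{md}$ possible ones.

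\emph{Upper bound.} If $\theta\delta^2\ge4m$, Markov's inequality gives, for large $N$,
\[
\tilde\Pb\big(\max_i\|\Xi_i-B_i\|_2>\delta\big)\le3^{md}\,e^{O(N)}\,e^{-\theta\delta^2N^2/2}\le e^{-mN^2}.
\]
Outside this event, $\Delta(\Xi)\le m$ implies $\mathbf B\in\Ga_N$. Since $\Delta\ge-1$ and $e^{-mN^2}\le2^{-md}$,
\begin{equation}\label{up}
\tilde\E\,e^{-N^2\Delta(\Xi)}\le e^{N^2}\,2^{-md}\,(2+|\Ga_N|).
\end{equation}

\emph{Lower bound.} Condition on a value of $\mathbf B$ in $\Ea_N$. Since $\xi$ is centered and $b$ is uniform, $\E[\xi\,|\,b]=\mu b$ for some $\mu$. Also $\E[e^{\theta(\xi-b)^2}|\,b]\le6$. Hence $|\mu-1|\le\sqrt{2/\theta}$, and given $b$ the variable $\xi-\mu b$ is centered with sub-Gaussian norm at most $C\theta^{-1/2}$. The diagonal part of $\Xi_i-\mu B_i$ tends to zero in norm, in probability. So, for large $N$ and with conditional probability at least $1/2$,
\[
\max_i\|\Xi_i-B_i\|\le C\theta^{-1/2}.
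\]
If $\theta_0$ is large enough, this implies $\max_i\|\Xi_i\|\le2\kappa$ and $\Delta(\Xi)=\tr Q(\Xi)\le97$. Therefore
\begin{equation}\label{low}
\tilde\E\Big[e^{-N^2\Delta(\Xi)}1_{\max_i\|\Xi_i\|\le2\kappa}\Big]\ge\tfrac12\,e^{-97N^2}\,2^{-md}\,|\Ea_N| .
\end{equation}

Insert Theorem \ref{count} in \eqref{up} and \eqref{low}. Since $d/N^2\to1/2$, the two exponential rates differ by $\frac{\gamma\ell}{16}\log2-\frac{11}2\log\ell-98$. This is at least $2$ by \eqref{gap}.
\end{proof}

\subsection{Choice of the potential}
Put
\[
\beta:=4\kappa^2m,\qquad L:=\lambda\beta,\qquad P_0:=\lambda\Sigma-Q,
\]
and let $f(t):=\max(-L,\min(t,L))$.

\begin{lemma}\label{clamp}
For $\lambda$ large enough, $\Delta:=\lambda\tr\Sigma-\tr f(P_0)$ is a penalty.
\end{lemma}

\begin{proof}
Take $\lambda$ so large that $4m/\lambda\le\delta^2$, and that $\|Q(\mathbf Z)\|\le L$ whenever $\max_i\|Z_i\|\le\ell$. Since $P_0\le\lambda\Sigma$ and $f$ is non-decreasing,
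\begin{equation}\label{tail}
\Delta\ge\lambda\tr(\Sigma-\beta)_+\ge0 .
\end{equation}
If $\max_i\|\Xi_i\|\le2\kappa$, the spectrum of $P_0(\Xi)$ lies in $[-L,L]$, so $\Delta(\Xi)=\tr Q(\Xi)$.

Suppose that $\Delta(\Xi)\le m$. Let $\Pi$ be the spectral projection of $\Sigma(\Xi)$ on $[0,2\beta]$, and put $Z_i=\Pi\,\Xi_i\Pi$. Then $\|Z_i\|\le\sqrt{2\beta}\le\ell$. By \eqref{tail}, $\tr(\Sigma(\Xi)(1-\Pi))\le2m/\lambda$. It follows that
\[
\|\Xi_i-Z_i\|_2^2\le2\tr\big(\Xi_i^2(1-\Pi)\big)\le\delta^2,\qquad\tr(1-\Pi)\le m/L .
\]
Each $\Xi_i-Z_i$ thus has rank at most $2mN/L$. The degrees of the monomials of $P_0$ add up to at most $C\ell^2$, and $\mathrm{Var}(f)=2L$. So \eqref{rank} gives
\[
|\tr f(P_0(\Xi))-\tr f(P_0(\mathbf Z))|\le C\ell^3 .
\]
Next, $P_0(\mathbf Z)\ge-L$, so that $f(P_0(\mathbf Z))\le P_0(\mathbf Z)$. Also $\tr\Sigma(\mathbf Z)\le\tr\Sigma(\Xi)$. Hence
\[
\lambda\tr\Sigma(\Xi)-\tr Q(\mathbf Z)\ge\tr f(P_0(\mathbf Z))\ge\lambda\tr\Sigma(\Xi)-m-C\ell^3 ,
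\]
and $\tr Q(\mathbf Z)\le\ell^4$.
\end{proof}

Choose $\theta\ge\theta_0$ so large that Lemma \ref{clamp} applies, and let $P(X):=P_0(X/a)$. Proposition \ref{osc} then holds with $\Phi=\tr f(P_0)$.

\begin{proof}[Proof of Theorem \ref{mainldp}(1)]
The matrices $X_i/a-\Xi_i$ have rank at most one. By \eqref{rank}, $\tr f(P(X))=\Phi(\Xi)+O(1/N)$ uniformly. Hence
\[
\frac1{N^2}\log\E\,e^{N^2\tr f(P(X))}
\]
does not converge. But $\tr f(P(X))$ is a bounded and weakly continuous function of the spectral measure of $P(X)$. A large deviation principle would make this sequence converge, by Varadhan's lemma \cite[Section 4.3]{DZ}. (For a bounded function the rate need not be good: cut its range into finitely many short closed intervals.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\alpha=0$, so $\Xi=X/a$. Take an integer $k\ge2L$ and put
\[
p(t):=t-\frac L{2k}\Big(\frac tL\Big)^{2k},\qquad V:=p(P).
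\]
We have $p(t)\le t$ and $p(t)\le p(L)\le L$, so $p\le f$ on $\R$. On $[-L,L]$ we have $p\ge f-1/4$. Let $\e=1/(4L+4)$. For $|z-1|\le\e$ we obtain
\[
z\tr V(X)\le\Phi(\Xi)+\tfrac14 ,
\]
and
\[
z\tr V(X)\ge\Phi(\Xi)-\tfrac12\qquad\text{if }\max_i\|\Xi_i\|\le2\kappa .
\]
Proposition \ref{osc} now gives the inequality of the theorem for every $R\ge2\kappa a$.

Finally, choose $R_0\ge2\kappa a$ such that $\Pb(\max_i\|X_i\|\le R_0)\to1$. The function $\tr V$ is bounded above everywhere, and bounded below on this event. Hence $N^{-2}\log I_N^R(zV)$ stays bounded.
\end{proof}

\section{Application to microstates entropy}\label{entropy}

\begin{proof}[Proof of Theorem \ref{mainentropy}]
The laws of self-adjoint $m$-tuples bounded by $R$ form a compact space, on which $\overline\chi_{\nu,R}$ is upper semicontinuous. Let $\tau$ maximize $\overline\chi_{\nu,R}(\tau)+\tau(V)$. Covering this space by finitely many small neighborhoods gives
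\[
\limsup_{N\to\infty}\frac1{N^2}\log I_N^R(V)\le\overline\chi_{\nu,R}(\tau)+\tau(V).
\]
In particular $\overline\chi_{\nu,R}(\tau)$ is finite. Restricting the integral to small neighborhoods of $\tau$ gives
\[
\liminf_{N\to\infty}\frac1{N^2}\log I_N^R(V)\ge\underline\chi_{\nu,R}(\tau)+\tau(V).
\]
By Theorem \ref{main}, the left sides differ by at least $1$.
\end{proof}

\section{Generalization to one matrix with independent entries}\label{onematrix}

We now prove Theorem \ref{mainldp}(2), by building a penalty which can be read on the spectrum of a single matrix.

For a positive semidefinite $m\times m$ matrix $g$, choose $v_1,\dots,v_m\in\R^m$ with Gram matrix $g$, and put
\[
\mathcal L_g(\Xi):=\sum_{i=1}^mv_iv_i^t\ot\Xi_i .
\]

\begin{lemma}\label{pencil}
For $\lambda$ large enough there is a penalty $\Delta$ such that
\begin{equation}\label{phi}
\Phi(\Xi):=\lambda\tr\Sigma(\Xi)-\Delta(\Xi)=\frac1N\sum_{k=0}^n\Tr\varphi_k\big(\mathcal L_{g_k}(\Xi)\big).
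\end{equation}
Here the $\varphi_k$ are compactly supported Lipschitz functions, the $g_k$ are positive semidefinite with $\sum_kg_k=I_m$, and none of these depends on $N$.
\end{lemma}

\begin{proof}
We have
\[
\frac1N\Tr\mathcal L_g(\Xi)^p=\sum_{i_1,\dots,i_p}g_{i_1i_2}g_{i_2i_3}\cdots g_{i_pi_1}\,\tr(\Xi_{i_1}\cdots\Xi_{i_p}).
\]
This is a polynomial in $(g_{ij})_{i\le j}$. The positive semidefinite cone has non-empty interior, so each coefficient of this polynomial is a fixed linear combination of finitely many of its values.

A word of length at most four, or a power of one letter, is determined up to rotation and reversal by the multiset of its cyclically adjacent unordered pairs. Indeed this multiset determines the letters and their multiplicities. It also separates $iijj$ from $ijij$, $iijk$ from $ijik$, and the three cyclic orders of four distinct letters. The trace of a product of real symmetric matrices is invariant under rotation and reversal. So the trace of such a word is a multiple of one coefficient.

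Every monomial of $Q$ is of one of these two types. Hence $\tr Q$ is a finite sum of terms $N^{-1}\Tr\psi(\mathcal L_g)$, with $\psi$ a real polynomial. Replace each $\psi$ by a compactly supported Lipschitz function which agrees with it on a large interval. We obtain a bounded function $\Psi$, independent of $\lambda$, which equals $\tr Q$ when $\max_i\|\Xi_i\|\le\ell$.

Let $\phi$ be compactly supported and Lipschitz, with $\phi(t)=t^2$ for $|t|\le2\kappa$ and $0\le\phi(t)\le\min(t^2,4\kappa^2)$. Set
\[
\Delta(\Xi):=\lambda\sum_i\tr\big(\Xi_i^2-\phi(\Xi_i)\big)+\Psi(\Xi).
\]
Property (2) of a penalty is clear. Suppose $\Delta(\Xi)\le m$ and put $Z_i=\Xi_i1_{|\Xi_i|\le3\kappa}$. Since $t^2-\phi(t)\ge t^2/2$ for $|t|\ge3\kappa$, both $\|\Xi_i-Z_i\|_2^2$ and $N^{-1}\rank(\Xi_i-Z_i)$ are at most $2(m+\sup|\Psi|)/\lambda$. For large $\lambda$, using \eqref{rank}, we get $\|\Xi_i-Z_i\|_2\le\delta$ and
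\[
0\le\tr Q(\mathbf Z)=\Psi(\mathbf Z)\le\Psi(\Xi)+1\le\Delta(\Xi)+1 .
\]
This proves properties (1) and (3).

Finally, $\Phi=\lambda\sum_i\tr\phi(\Xi_i)-\Psi$. We have $\Tr\phi(\Xi_i)=\Tr\phi(\mathcal L_g(\Xi))$ when $g$ is the $i$-th diagonal matrix unit. So $\Phi$ is a sum as in \eqref{phi}, over $1\le k\le n$. Replacing $g_k$ by $tg_k$ and $\varphi_k$ by $\varphi_k(\cdot/t)$ for a small $t>0$, we may assume $\sum_{k\ge1}g_k\le I_m$. We then add $g_0=I_m-\sum_{k\ge1}g_k$ and $\varphi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainldp}(2)]
Choose $\theta\ge\theta_0$ so large that Lemma \ref{pencil} applies. Let $v_{k,i}$ be the vectors attached to $g_k$, and put $q=m(n+1)$. Since $\sum_kg_k=I_m$, the vectors $w_i=(v_{0,i},\dots,v_{n,i})\in\R^q$ are orthonormal. In the decomposition $\R^q=\bigoplus_k\R^m$, the matrix
\[
\mathbf\Xi:=\sum_iw_iw_i^t\ot\Xi_i
\]
has diagonal blocks $\mathcal L_{g_k}(\Xi)$. For $\omega>0$, let $A$ act on the $k$-th summand as multiplication by $k\omega$, and put $f_\omega(t)=\sum_k\varphi_k(t-k\omega)$. The total variation and the Lipschitz constant of $f_\omega$ are bounded in $\omega$.

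We claim that, uniformly in $N$ and in the sample,
\begin{equation}\label{sw}
\frac1N\Tr f_\omega(A\ot I_N+\mathbf\Xi)=\Phi(\Xi)+O(\omega^{-1/2})\qquad(\omega\to\infty).
\end{equation}
Since $\nu$ has compact support, $\|\Xi_i\|_2$ is bounded. Replacing by zero the eigenvalues of $\Xi_i$ of modulus larger than $\omega^{1/4}$ is therefore a change of rank $O(N\omega^{-1/2})$. By \eqref{rank}, we may assume $\|\mathbf\Xi\|\le\omega^{1/4}$.

We now use the usual Schrieffer--Wolff rotation. Write $\mathbf\Xi=\mathbf\Xi^{\rm d}+\mathbf\Xi^{\rm o}$ for the block diagonal and off-diagonal parts. Let $\Theta$ be the antisymmetric matrix with blocks $\Theta_{kl}=\mathbf\Xi_{kl}/((k-l)\omega)$ for $k\ne l$, and $\Theta_{kk}=0$. Then $[\Theta,A\ot I_N]=-\mathbf\Xi^{\rm o}$ and $\|\Theta\|=O(\omega^{-3/4})$. Thus, in operator norm,
\[
e^\Theta(A\ot I_N+\mathbf\Xi)e^{-\Theta}=A\ot I_N+\mathbf\Xi^{\rm d}+O(\omega^{-1/2}).
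\]
For large $\omega$, the only translate in $f_\omega$ which can be non-zero on the spectrum of the $k$-th block $k\omega+\mathcal L_{g_k}(\Xi)$ is the $k$-th one. Together with \eqref{lip}, this proves \eqref{sw}.

Fix $\omega$ such that the error in \eqref{sw} is at most $1/4$. Work in an orthonormal basis of $\R^q$ which begins with $w_1,\dots,w_m$. Then $\mathbf\Xi=\diag(\Xi_1,\dots,\Xi_m,0,\dots,0)$. Let $\sigma^0$ be the $q\times q$ matrix whose first $m$ diagonal entries equal $\sqrt q/a$ and whose other entries vanish. Realize the $X_i$ as $\sqrt q$ times the first $m$ diagonal blocks of $X$. Then $(\sigma^0\ot J_N)\circ X$ differs from $\mathbf\Xi$ by a matrix of rank at most $m$.

Let $\sigma=\sigma^0+\e J_q$ with $\e>0$. Since the entries are bounded, this changes the matrix by $O(\e)$ in $2$-norm. By \eqref{rank} and \eqref{lip}, for small $\e$ and large $N$,
\[
\Big|\frac1N\Tr f_\omega(\mathbf M_N)-\Phi(\Xi)\Big|\le\frac12 .
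\]
Proposition \ref{osc} shows that $N^{-2}\log\E\,e^{N\Tr f_\omega(\mathbf M_N)}$ does not converge. The function $f_\omega$ is bounded and continuous, so Varadhan's lemma again excludes a large deviation principle.
\end{proof}

\end{document}
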